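\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wr}{\mathbb{W}_r}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}

\title{A short proof of the elimination criterion for $q$-holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Belletti's theorem that a sequence in $r$ variables is $q$-holonomic exactly when it has the elimination property. The proof takes place in a finite cube of Laurent monomials, where the recurrences make redundant every monomial far from the $r$-dimensional faces. It uses only the fact that a list of vectors can be thinned to a basis of its span, and it gives an explicit growth bound. The argument also covers holonomic sequences.
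\end{abstract}

\section{Introduction}

A sequence $f_n$ in one variable is called $q$-holonomic when it is annihilated by a non-zero polynomial in two operators, the shift $L$ and the multiplication $M$ by $q^n$. Using multiplication by $n$ instead gives the notion of a holonomic sequence.

In $r$ variables there are $2r$ such operators, and they generate an algebra $\Wr$. The definition now becomes a growth condition: the operators of degree at most $N$, applied to $f$, must span a space of dimension $O(N^r)$. The theory goes back to \cite{Zeil90} and \cite{Sab93}, and \cite{GL16} is a survey. By counting dimensions, a $q$-holonomic sequence satisfies a recurrence in any $r+1$ of the $2r$ operators \cite[Theorem 7.2]{GL16}. This is known as the elimination property, or strong $\Wr$-finiteness. Belletti \cite{Bel25} proved the converse, and applied it to closure properties and to skein modules.

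Our purpose is to give a simpler proof of his theorem, in its general form for modules.

\begin{thm*}[Theorem \ref{thm:main} and Corollary \ref{cor:equiv}]
An element of a $\Wr$-module, in particular a sequence $f:\Z^r\to\C(q)$, is $q$-holonomic if and only if it is strongly $\Wr$-finite.
\end{thm*}

The proof in \cite{Bel25} first moves to the subalgebra $\mathbb{W}_{r,+}$ of operators with non-negative exponents, by means of \cite[Proposition 3.4]{GL16}. It then introduces subspaces in which some exponents are bounded, and applies a reduction lemma $r$ times, bounding one more exponent each time.

There are closely related earlier results. Brookes and Groves \cite{BG00} showed that the dimension of a finitely generated module over a quantum torus is the largest number of coordinate variables over which the module is not torsion (we know this result through its restatement in \cite[Section 4]{BGMM25}). The theorem can be deduced from this with the help of the Ore condition. For the Weyl algebra the criterion is recorded as folklore in \cite[Theorem 1]{Bro26}.

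The shortest route we know from the literature, and the closest to ours, is the count of standard monomials in Gr\"obner basis theory; see \cite{KW88} and \cite[Section 9.3]{BW93}, and \cite[Chapter V]{Li02} for non-commutative algebras. It avoids the iteration in \cite{Bel25}. However, it reduces all monomials at once, and this requires two preparations.
\begin{enumerate}
\item The reduction has to terminate, and $\Z^{2r}$ has no translation-invariant well-order. So the problem must be moved to $\mathbb{W}_{r,+}$, and the growth estimate must be moved back.
\item The reduction must not leave the filtration. So one needs a monomial order that refines the degree, and one reduces the monomials divisible by a leading monomial.
\end{enumerate}

We remove both by changing which monomials get reduced. We fix the cube of exponents $[-N,N]^{2r}$, and use a translate of a recurrence \emph{only when it fits inside the cube}. Then nothing can leave the cube, and there is no question of termination. Signs, degrees and divisibility of monomials play no part. The exponents at which no recurrence fits lie near the $r$-dimensional faces of the cube, so there are $O(N^r)$ of them.

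Two ingredients are borrowed from the standard count: solving a recurrence for its last term, which is also the basic step of \cite{Bel25}, and counting points with $r$ constrained coordinates. Fitting the support of a Laurent polynomial into a box is also familiar for recurrences with constant coefficients; see for instance the bounding boxes of \cite{KS16}. What we contribute is the observation that, on a cube, these ingredients already form a complete proof. None of the results cited above is used.

Section \ref{sec:main} contains the definitions and the proof, with the holonomic case in Subsection \ref{ssec:holon}. Section \ref{sec:appl} records two consequences of the explicit bound.

\section{Strong $\Wr$-finiteness and growth on cubes}\label{sec:main}

\textbf{Notation:} We fix $r\geq 1$. Tuples are written in boldface, and $|\ba|=\sum_i|a_i|$. The words \emph{earlier} and \emph{last} refer to the lexicographic order on $\Z^{2r}$, which is unchanged by translations. Modules are left modules.

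\subsection{The $q$-holonomic case}

\begin{dfn}
The algebra $\Wr$ is generated over $\C(q)$ by $L_1^{\pm1},\dots,L_r^{\pm1}$ and $M_1^{\pm1},\dots,M_r^{\pm1}$, where $L_iM_i=qM_iL_i$ and generators with different indices commute. It acts on sequences $f:\Z^r\to\C(q)$ by
\[
(L_if)_{\bn}=f_{\bn+\mathbf{e}_i},\qquad (M_if)_{\bn}=q^{n_i}f_{\bn}.
\]
\end{dfn}

We write $X_1,\dots,X_{2r}$ for $L_1,\dots,L_r,M_1,\dots,M_r$. The monomials $X^{\ba}=X_1^{a_1}\cdots X_{2r}^{a_{2r}}$, for $\ba\in\Z^{2r}$, form a basis of $\Wr$, and
\begin{equation}\label{eq:product}
X^{\ba}X^{\bb}\text{ is a non-zero scalar multiple of }X^{\ba+\bb}.
\end{equation}
The \emph{exponents} of $P\in\Wr$ are the tuples $\ba$ for which $X^{\ba}$ has a non-zero coefficient in $P$.

\begin{dfn}\label{dfn:qhol}
Let $f$ be an element of a $\Wr$-module, and let $\F_Nf$ be the span of the vectors $X^{\ba}f$ with $|\ba|\leq N$. We call $f$ \emph{$q$-holonomic} if $\dim\F_Nf=O(N^r)$.
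\end{dfn}

In \cite{GL16} and \cite{Bel25} the same condition is expressed by saying that the polynomial which gives $\dim\F_Nf$ for large $N$ has degree at most $r$.

\begin{dfn}\label{dfn:strong}
Let $J\subseteq\{1,\dots,2r\}$. A \emph{recurrence for $f$ in the variables $J$} is a non-zero $P\in\Wr$ such that $Pf=0$ and every exponent of $P$ vanishes outside $J$. We call $f$ \emph{strongly $\Wr$-finite} if it has a recurrence in the variables $J$ whenever $|J|=r+1$.

We call $f$ \emph{strongly $\Wr$-finite with multiplicities} if, for every $\bp\in\N^{2r}$ with exactly $r+1$ non-zero entries, it is annihilated by a non-zero polynomial in $X_1^{p_1},\dots,X_{2r}^{p_{2r}}$.
\end{dfn}

Allowing negative exponents in a recurrence changes nothing, since they can be cleared by multiplying on the left by a monomial. Finally, put
\[
Q_N=\{-N,\dots,N\}^{2r},\qquad V_N=\operatorname{span}\{X^{\ba}f:\ba\in Q_N\},
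\]
so that $\F_Nf\subseteq V_N$.

\begin{thm}\label{thm:main}
A strongly $\Wr$-finite element $f$ is $q$-holonomic. More precisely, choose a recurrence $P_J$ in each set $J$ of $r+1$ variables, and an integer $D\geq1$ such that any two exponents of the same $P_J$ differ by at most $D$ in each coordinate. Then, for all $N\geq0$,
\begin{equation}\label{eq:bound}
\dim V_N\leq\binom{2r}{r}(2D)^r(2N+1)^r.
\end{equation}
\end{thm}

\begin{proof}
List the vectors $X^{\ba}f$, for $\ba\in Q_N$, in the lexicographic order of $\ba$. Cross out each one that is a linear combination of earlier ones. What remains is a basis of $V_N$.

Suppose that $\ba\in Q_N$ satisfies $|a_i|\leq N-D$ for all $i$ in some set $J$ of size $r+1$. Let $\bb$ be the last exponent of $P_J$. By \eqref{eq:product}, the exponents of $X^{\ba-\bb}P_J$ are the points $\ba+(\bc-\bb)$, where $\bc$ is an exponent of $P_J$. The last of them is $\ba$. They all lie in $Q_N$, because the entries of $\bc-\bb$ vanish outside $J$ and have absolute value at most $D$. So the relation $X^{\ba-\bb}P_Jf=0$ shows that $X^{\ba}f$ is crossed out.

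Hence, if $X^{\ba}f$ remains, at least $r$ of the $2r$ coordinates of $\ba$ satisfy $|a_i|>N-D$. There are $\binom{2r}{r}$ choices for $r$ such positions, at most $2D$ values for each of these coordinates, and $2N+1$ values for each of the other $r$. This gives \eqref{eq:bound}.
\end{proof}

The opposite implication is the usual dimension count of \cite[Lemma 4.1]{Zeil90} and \cite[Theorem 7.2]{GL16}. We include it with multiplicities, as in \cite[Corollary 2.9]{Bel25}.

\begin{cor}\label{cor:equiv}
For an element $f$ of a $\Wr$-module, these three conditions are equivalent:
\begin{enumerate}
\item $f$ is strongly $\Wr$-finite;
\item $f$ is $q$-holonomic;
\item $f$ is strongly $\Wr$-finite with multiplicities.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives (1)$\Rightarrow$(2), and taking all $p_i\in\{0,1\}$ gives (3)$\Rightarrow$(1).

Assume (2), and let $\bp\in\N^{2r}$ have $r+1$ non-zero entries. There are $(N+1)^{r+1}$ tuples $\ba$ with $a_i\in\{0,p_i,\dots,Np_i\}$ for all $i$. The corresponding vectors $X^{\ba}f$ lie in $\F_{|\bp|N}f$, which has dimension $O(N^r)$. For large $N$ they are therefore linearly dependent, and this gives (3).
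\end{proof}

\begin{obs}
The only property of the multiplication that we used is \eqref{eq:product}. So the proofs hold over any field and for any non-zero $q$, with $q$-holonomicity understood as in Definition \ref{dfn:qhol}.
\end{obs}

\subsection{The holonomic case}\label{ssec:holon}

\begin{dfn}
Let $A_r$ be the $\C$-algebra generated by $l_1,\dots,l_r,m_1,\dots,m_r$, where generators with different indices commute, and where either
\[
l_im_i=m_il_i+1\ \text{ for all }i,\qquad\text{or}\qquad l_im_i=(m_i+1)l_i\ \text{ for all }i.
\]
\end{dfn}

The first choice is the Weyl algebra. The second acts on sequences $f:\N^r\to\C$ by $(l_if)_{\bn}=f_{\bn+\mathbf{e}_i}$ and $(m_if)_{\bn}=n_if_{\bn}$. Since \cite[Definition 2.10]{Bel25} uses the first relation and the second action, we treat both.

We again name the generators $X_1,\dots,X_{2r}$, in the order listed. The monomials $X^{\ba}$ with $\ba\in\N^{2r}$ form a basis. Using these monomials, Definitions \ref{dfn:qhol} and \ref{dfn:strong} define \emph{holonomic} and \emph{strongly $A_r$-finite} elements of an $A_r$-module. In the two cases we have, respectively,
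\[
m_i^kl_i^j=\sum_{s=0}^{\min(j,k)}(-1)^ss!\binom{j}{s}\binom{k}{s}l_i^{j-s}m_i^{k-s},
\qquad
m_i^kl_i^j=l_i^j(m_i-j)^k.
\]
So in both cases \eqref{eq:product} is replaced by
\begin{equation}\label{eq:product2}
X^{\ba}X^{\bb}=X^{\ba+\bb}+(\text{terms with exponents below }\ba+\bb).
\end{equation}
Here a tuple in $\N^{2r}$ is \emph{below} another if it is different from it and no larger in any coordinate.

\begin{thm}\label{thm:holon}
An element $f$ of an $A_r$-module is holonomic if and only if it is strongly $A_r$-finite.
\end{thm}

\begin{proof}
Let $f$ be strongly $A_r$-finite. Choose a recurrence $P_J$ for each $J$ of size $r+1$, with all exponents in $\{0,\dots,D\}^{2r}$. List the vectors $X^{\ba}f$, for $\ba\in\{0,\dots,N\}^{2r}$, and cross out as before. The remaining vectors span a space containing $\F_Nf$.

Suppose that $D\leq a_i\leq N-D$ for all $i$ in a set $J$ of size $r+1$, and let $\bb$ be the last exponent of $P_J$. Then $\ba-\bb\in\N^{2r}$. As $\bc$ runs over the exponents of $P_J$, the points $\ba+(\bc-\bb)$ lie in the cube, and the last of them is $\ba$. By \eqref{eq:product2}, any other exponent of $X^{\ba-\bb}P_J$ is below one of these points, so it lies in the cube and is earlier than $\ba$. In particular the term $X^{\ba}$ does not cancel, and $X^{\ba}f$ is crossed out. The same count gives $\dim\F_Nf\leq\binom{2r}{r}(2D)^r(N+1)^r$.

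Conversely, let $f$ be holonomic and $|J|=r+1$. The $(N+1)^{r+1}$ vectors $X^{\ba}f$, with $\ba\in\{0,\dots,N\}^{2r}$ vanishing outside $J$, lie in $\F_{(r+1)N}f$. For large $N$ they are linearly dependent, which gives a recurrence in the variables $J$.
\end{proof}

\section{Applications}\label{sec:appl}

We return to an element $f$ of a $\Wr$-module. First, $q$-holonomicity can be certified on a single cube.

\begin{prop}
The element $f$ is $q$-holonomic if and only if $\dim V_N<(2N+1)^{r+1}$ for at least one $N\geq0$.
\end{prop}

\begin{proof}
Suppose the inequality holds for some $N$, and let $|J|=r+1$. The $(2N+1)^{r+1}$ vectors $X^{\ba}f$, with $\ba\in Q_N$ vanishing outside $J$, are linearly dependent. So $f$ is strongly $\Wr$-finite, and Theorem \ref{thm:main} applies. Conversely, if $f$ is $q$-holonomic, Corollary \ref{cor:equiv} and \eqref{eq:bound} give the inequality for all large $N$.
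\end{proof}

Second, we can bound the size of the recurrences with multiplicities. These are the recurrences used in \cite[Proposition 3.1]{Bel25} to twist a sequence by a root of unity.

\begin{prop}
Let $f$ and $D$ be as in Theorem \ref{thm:main}. Let $\bp\in\N^{2r}$ have $r+1$ non-zero entries, the largest being $p$. Then $f$ is annihilated by a non-zero polynomial in the $X_i^{p_i}$ of degree at most $K=\binom{2r}{r}(2Dp)^r$ in each of them.
\end{prop}

\begin{proof}
The integer $K$ is even; put $N=K/2$. There are $(K+1)^{r+1}$ tuples $\ba$ with $a_i\in\{0,\pm p_i,\dots,\pm Np_i\}$ for all $i$, and they lie in $Q_{pN}$. By \eqref{eq:bound},
\[
\dim V_{pN}\leq\binom{2r}{r}(2D)^r(pK+1)^r\leq K(K+1)^r<(K+1)^{r+1}.
\]
So the vectors $X^{\ba}f$ satisfy a non-trivial linear relation. Multiplying it on the left by $X^{N\bp}$ gives the required polynomial.
\end{proof}

\end{document}
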